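\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\brak}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The Landau--Fermi--Dirac equation beyond the Coulomb potential]{Global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation beyond the Coulomb potential}
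\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golding and Henderson recently constructed global smooth solutions, for large data, of the spatially inhomogeneous Landau--Fermi--Dirac equation with the Coulomb exponent $\gamma=-3$. Their bounds grow exponentially in time, and they asked for which other exponents Pauli exclusion forces global regularity. We prove global existence of smooth solutions for every $\gamma\in[-3,-4/3)$ on the torus, under their hypotheses on the data, and for every $\gamma\in[-3,-1)$ in the whole space, for data that also have finite moments. The weighted supremum norms of these solutions grow at most polynomially in time, which is new even for the Coulomb potential.

The proof propagates velocity moments using the conservation of energy and Serre's compensated integrability. It then converts moments into pointwise decay by a De Giorgi iteration that assumes no lower bound on the diffusion.
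\end{abstract}

\maketitle

\section{Introduction}

The Landau--Fermi--Dirac (LFD) equation describes a gas of fermions undergoing grazing collisions. In suitable units, the Pauli exclusion principle confines its solutions to the range $0\le f\le1$. This does not by itself give regularity, because $f$ might fill larger and larger sets of velocities near one point in space. The densities
\[
\rho(t,x)=\int_{\R^3}f\dd v\qquad\text{and}\qquad E(t,x)=\int_{\R^3}|v|^2f\dd v
\]
would then blow up. Golding and Henderson \cite{GH} excluded this for the Coulomb potential, $\gamma=-3$, and obtained global smooth solutions for large data. We extend their theorem to an interval of potentials that contains all very soft potentials and some moderately soft ones. We also replace their exponential bounds on $\rho$ and $E$ by polynomial ones.

Scaling shows why a new ingredient is needed. A gas that fills the velocity ball of radius $r$ collides at the rate $r^{3+\gamma}$. This rate is bounded only when $\gamma=-3$, so the Pauli bound is critical for the Coulomb potential and supercritical for every $\gamma>-3$. Our additional ingredient is dispersion. If such a gas occupies a spatial ball of radius $\ell$, its energy is of order $r^5\ell^3$. Hence $\ell\lesssim r^{-5/3}$, and free transport empties the ball in a time of order $r^{-8/3}$. For soft enough potentials, this leaves collisions too little time to act.

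\subsection{The Landau--Fermi--Dirac Equation with Soft Potentials}

Let $\Omega$ be $\T^3=\R^3/\mathbb Z^3$ or $\R^3$, and write $\tilde f=f(1-f)$. The unknown $f(t,x,v)$, with $x\in\Omega$ and $v\in\R^3$, satisfies $f(0)=f_{\rm in}$ and
\begin{equation}\label{LFD}\tag{LFD}
(\partial_t+v\cdot\nabla_x)f=\frac1{8\pi}\nabla_v\cdot\int_{\R^3}|v-w|^{\gamma+2}\,\Pi(v-w)\big[\tilde f(w)\nabla f(v)-\tilde f(v)\nabla f(w)\big]\dd w,
\end{equation}
where $\Pi(z)=\Id-z\otimes z/|z|^2$. The diffusion matrix is a convolution of $\tilde f$, while the friction is a convolution of $f$. A saturated gas, for which $f$ is an indicator function, therefore exerts friction without producing any diffusion. This mismatch is the main difficulty in our pointwise estimates.

\subsubsection{Previous Work}

For the spatially homogeneous equation, see Alonso, Bagland, Desvillettes and Lods \cite{ABDL} for moderately soft potentials, and Golding, Gualdani and Zamponi \cite{GGZ} for the Coulomb potential. Sampaio \cite{Sampaio} constructed global weak solutions of the inhomogeneous equation.

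The closest work is \cite{GH}. It proves $|v|^mf\le e^{Kt}\|f_{\rm in}\|_{L^\infty_m}$ for $\gamma=-3$ and $m>2$, by a barrier argument related to that of Golding, Henderson and Silvestre \cite{GHS} for the classical equations. For general $\gamma$, that argument needs a bound on $\brak v^{3+\gamma}f$ in $L^1_tL^\infty_{x,v}$. The range of admissible $\gamma$ and the improvement of the growth in time are both raised as problems in \cite{GH}. We know of no earlier large-data global smoothness result for the inhomogeneous equation with $\gamma>-3$. Some restriction on $\gamma$ is expected, since bounded solutions of the classical Landau equation can implode when $\gamma\in(\sqrt3,2]$ \cite{BCGJVY}.

\subsection{Main results}

Set
\[
\gamma_\Omega=-\tfrac43\quad\text{if }\Omega=\T^3,\qquad\qquad\gamma_\Omega=-1\quad\text{if }\Omega=\R^3,
\]
and $\|u\|_{L^p_m}=\|\brak v^mu\|_{L^p(\Omega\times\R^3)}$. The first two results are a priori estimates for classical solutions, in the sense of Definition \ref{d.classical}.

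\subsubsection{Propagation of Moments}

\begin{theorem}\label{t.moments}
Let $-3\le\gamma<\gamma_\Omega$ and $k\ge0$. Every classical solution of \eqref{LFD} satisfies
\[
\|f(t)\|_{L^1_k}\le C(1+t)^N,
\]
where $N$ depends only on $k,\gamma,\Omega$, and $C$ depends also on an upper bound for $\|f_{\rm in}\|_{L^1_{k+2}}$.
\end{theorem}

The production of moments is quadratic in $f$ at each point $x$, so it calls for space-time $L^2$ bounds on the density of fast particles. We obtain them from Serre's inequality for positive tensors with controlled divergence \cite{Serre}. Serre applied this inequality to kinetic equations. Wang \cite{Wang1,Wang2} combined it with an $L^\infty$ bound on $f$ to estimate $\rho$ in $L^2_{t,x}$ and to propagate moments for Vlasov--Poisson systems, using velocity-weighted tensors in \cite{Wang2}. Here the divergence of the tensor is itself a collision term. We control it with a convex test function, and we close the estimate with a Povzner-type inequality \cite{Povzner} that survives Pauli blocking.

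\subsubsection{Propagation of Decay}

The second result says that moments integrated over all of $\Omega$ control the solution at every point.

\begin{theorem}\label{t.decay}
Let $-3\le\gamma<-1$ and $m\ge9$, and let $\Omega$ be either domain. There are $k$ and $C$, depending only on $m$ and $\gamma$, such that every classical solution of \eqref{LFD} on $[0,T]$ satisfies
\[
\sup_{t\le T}\|f(t)\|_{L^\infty_m}\le C\Big(1+T+\|f_{\rm in}\|_{L^\infty_k}+\sup_{t\le T}\|f(t)\|_{L^1_k}\Big)^m.
\]
\end{theorem}

No lower bound on $\tilde f$ is assumed, so the kinetic De Giorgi theory of \cite{GIMV} does not apply. We use instead that the size of the diffusion matrix is bounded by a power of its ellipticity: where the diffusion fails to regularize, it also fails to move particles. Friction is handled by its sign, using the entropies of Kruzhkov \cite{Kruzhkov} and a singular barrier. The combination of velocity averages with degenerate ellipticity goes back to the compactness argument of Lions \cite{Lions}. A De Giorgi iteration on exterior velocity domains appears, for the homogeneous Landau equation, in \cite{Xu}.

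\subsubsection{Global-in-Time Smooth Solutions}

\begin{theorem}\label{t.main}
Let $-3\le\gamma<\gamma_\Omega$. Assume that $0\le f_{\rm in}\le1$, that $f_{\rm in}\in L^1_m\cap L^\infty_m$ for every $m$, and that
\begin{equation}\label{e.nonvacuum}
\delta\le f_{\rm in}\le1-\delta\quad\text{on some ball of }\Omega\times\R^3,\text{ for some }\delta>0.
\end{equation}
Then \eqref{LFD} has a solution $f\in C^\infty((0,\infty)\times\Omega\times\R^3)$ with $0<f<1$, such that $f(t)\to f_{\rm in}$ in $L^1$ as $t\to0^+$. All derivatives of $f$ decay faster than any power of $|v|$, locally uniformly in $(t,x)\in(0,\infty)\times\Omega$. For every $m\ge0$,
\begin{equation}\label{e.growth}
\|f(t)\|_{L^1_m}+\|f(t)\|_{L^\infty_m}\le C(1+t)^N\qquad\text{for all }t\ge0,
\end{equation}
where $N$ depends only on $m,\gamma,\Omega$, and $C$ depends also on finitely many weighted norms of $f_{\rm in}$. In particular, $\sup_x(\rho+E)$ grows at most polynomially in time.
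\end{theorem}

On the torus, the $L^1_m$ hypotheses follow from the $L^\infty_m$ ones, and $f(t)$ is a Schwartz function for $t>0$. The case $\gamma=-3$, $\Omega=\T^3$ is thus the existence theorem \cite[Theorem 1.4]{GH}, with the additional conclusion \eqref{e.growth}. Once the two a priori estimates are known, our construction follows the plan of \cite{GH}: viscous approximation, mass spreading, compactness, and hypoelliptic regularization.

We do not claim that $\gamma_\Omega$ is optimal. The scaling heuristic above points to $-1/3$, which is also the threshold found in \cite{GHS} for radial, approximately self-similar hydrodynamic implosions. Our range is smaller on the torus because a fast particle crosses the domain many times. We do not prove uniqueness, bounds uniform in time, or convergence to equilibrium.

\subsection{Notation}

We write $\brak v=(1+|v|^2)^{1/2}$, $\hat v=v/|v|$ and $\cT=\partial_t+v\cdot\nabla_x$. The operators $\nabla$, $D^2$, $\dv$ and $*$ act in $v$. From now on $-3\le\gamma<-1$, and
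\[
g=\min\{-\gamma,2\}\in(1,2],\qquad\rho_r(t,x)=\int_{|v|\ge r}f\dd v.
\]
For functions of $(t,x)$, the symbols $\iint$ and $\|\cdot\|_p$ refer to $(0,T)\times\Omega$. Constants implicit in $\lesssim$ never depend on the parameter $\nu$ introduced below, except in Section \ref{s.regularity}.

\subsection{Organization of the paper}

Section \ref{s.prelim} introduces an approximate equation and the dispersive estimate. Sections \ref{s.moments} and \ref{s.upper} prove Theorems \ref{t.moments} and \ref{t.decay} and contain the new arguments. Section \ref{s.spreading} gives lower bounds, Section \ref{s.existence} constructs the solution, and Section \ref{s.regularity} proves smoothness. The linear results that we quote are stated in Appendix \ref{s.linear}.

\section{Preliminaries}\label{s.prelim}

\subsection{The approximate equation}

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $\nu\in[0,1)$, let
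\[
\psi(z)=\frac{|z|^\gamma\chi(\nu|z|)}{8\pi},\qquad a=\psi\,(|z|^2\Id-z\otimes z),\qquad b=\dv a=-2\psi z,\qquad c=-\dv b.
\]
Then
\begin{equation}\label{e.c}
c=2(3+\gamma)\psi+c'\quad\text{if }\gamma>-3,\qquad\qquad c=\delta_0+c'\quad\text{if }\gamma=-3,
\end{equation}
where the term $c'\le0$ comes from $\chi'$ and is bounded uniformly in $\nu$. We study
\begin{equation}\label{e.approx}
\cT f=\dv(\cA\nabla f-\cB\tilde f),\qquad\cA=\nu\Id+a*\tilde f,\qquad\cB=b*f,
\end{equation}
which is \eqref{LFD} when $\nu=0$. We have $\dv\cA=b*\tilde f$, and we put $\cC=-\dv\cB=c*f$. The equation can then be written
\begin{equation}\label{e.L}
\cL f=\cC\tilde f,\qquad\text{where}\quad\cL u=\cT u-\dv(\cA\nabla u)+(1-2f)\cB\cdot\nabla u.
\end{equation}

\begin{definition}\label{d.classical}
A \emph{classical solution} on $[0,T]$ is a function $f\in C([0,T];L^2_{x,v})$ with values in $[0,1]$ that is smooth and solves \eqref{e.approx} for $t>0$, and such that $(1+|x|+|v|)^Nf$ is bounded for every $N$. On the torus, the term $|x|$ is omitted.
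\end{definition}

The decay in this definition is only used qualitatively. We prove Theorems \ref{t.moments} and \ref{t.decay} for \eqref{e.approx}, \emph{with constants independent of $\nu\in[0,1)$}.

Let $\varphi\in C^2(\R^3)$ have polynomially bounded second derivatives. Integrating by parts and using that $b$ is odd, we find, as distributions in $(t,x)$,
\begin{equation}\label{e.weak}
\begin{split}
\int\varphi\,\cT f\dd v&=\int f\,\cA:D^2\varphi\dd v+\cD_\varphi,\\
\cD_\varphi&=\int_{\R^6}f(v)\tilde f(w)\,b(v-w)\cdot\big(\nabla\varphi(v)-\nabla\varphi(w)\big)\dd v\dd w.
\end{split}
\end{equation}
The right side vanishes for $\varphi=1$ and $\varphi=v_i$, and equals $6\nu\rho$ for $\varphi=|v|^2$. So mass is conserved and $\|f(t)\|_{L^1_2}\le(1+6t)\|f_{\rm in}\|_{L^1_2}$.

\subsection{Upper and lower bounds on the coefficients}

We use repeatedly that
\begin{equation}\label{e.kernel}
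|z|^{\gamma+2}\le|z|^{-1}\one_{|z|\le1}+|z|^{2-g},
\end{equation}
and that, by rearrangement,
\begin{equation}\label{e.rearr}
\int|v-w|^{-q}u(w)\dd w\lesssim\Big(\int u\Big)^{1-q/3}\qquad\text{if }0\le u\le1\text{ and }0\le q<3.
\end{equation}
Splitting the convolutions at $|z|=1$ gives
\begin{equation}\label{e.upper}
|\cA|\lesssim\brak v^{2-g}\Big(1+\int\brak wf\dd w\Big),\qquad|\dv\cA|+|\cB|+|\cC|\lesssim1+\rho.
\end{equation}

\begin{lemma}\label{l.elliptic}
Let $\Lambda\ge1$ and $m=\int_{B_\Lambda}\tilde f(t,x,w)\dd w$. Then $\cA(t,x,v)\gtrsim\min\{m,1\}^2\Lambda^{-4}\Id$ for $|v|\le\Lambda$.
\end{lemma}

\begin{proof}
If $2\nu\Lambda>1$, use $\cA\ge\nu\Id$. Otherwise $\psi(v-w)\gtrsim\Lambda^{-3}$ for $w\in B_\Lambda$. For a unit vector $e$,
\[
a(v-w)e\cdot e=\psi(v-w)\operatorname{dist}(w,v+\R e)^2.
\]
The part of $B_\Lambda$ where this squared distance is below $m/(4\pi\Lambda)$ has volume at most $m/2$. The rest of $B_\Lambda$ therefore carries at least $m/2$ of the mass of $\tilde f$.
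\end{proof}

\subsection{Compensated integrability}

Serre's inequality \cite[Theorem 2.3]{Serre} states that a compactly supported integrable field $S$ of positive semidefinite symmetric $4\times4$ matrices on $\R^4$ satisfies
\begin{equation}\label{e.serre}
\int_{\R^4}(\det S)^{1/3}\lesssim\|\Div S\|_{L^1(\R^4)}^{4/3},
\end{equation}
where $\Div$ acts on rows. (The case of merely integrable $S$ follows by mollification.) The next lemma is a rescaled form of the density estimate of Wang \cite{Wang1}. We include its proof to record the dependence on the velocity scale.

\begin{lemma}\label{l.serre}
Let $r\ge1$ and $\xi=(1,v/r)\in\R^4$. Suppose that $0\le u\le1$ on $(0,T)\times\Omega\times\R^3$ and that
\[
\sup_t\int_{\Omega\times\R^3}|\xi|^2u\le U,\qquad\Big\|\int\xi\,\cT u\dd v\Big\|_1\le W.
\]
Then $\varrho=\int u\dd v$ satisfies
\[
\|\varrho\|_2^2\lesssim rW^{4/3}+\begin{cases}rU^{4/3}&\text{if }\Omega=\R^3,\\ r^2(1+T)U^{4/3}&\text{if }\Omega=\T^3.\end{cases}
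\]
\end{lemma}

\begin{proof}
Regard $S=\int\xi\otimes\xi\,u\dd v$ as a function of $s=rt$ and $x$. Then $\Div S=r^{-1}\int\xi\,\cT u\dd v$ has norm at most $W$ in $L^1(\mathrm ds\dd x)$. Where $\varrho>0$, we have $\det S=r^{-6}\varrho^4\det\Theta$, with $\Theta$ the covariance matrix of $u/\varrho$. By Chebyshev's inequality, half of the mass of $u$ lies in an ellipsoid of volume $C(\det\Theta)^{1/2}$. Since $u\le1$, it follows that $\det\Theta\gtrsim\varrho^2$. Hence
\[
\|\varrho\|_2^2\lesssim r\int_0^{rT}\!\!\int_\Omega(\det S)^{1/3}\dd x\dd s.
\]
Multiply $S$ by cutoffs in $s$ that have total variation $2$ and increase to the indicator of an interval. This adds at most $CU$ to the norm of the divergence. On $\R^3$, the error from a spatial cutoff tends to zero as its radius tends to infinity, and \eqref{e.serre} gives the claim.

On $\T^3$, divide $(0,rT)$ into $\lceil rT\rceil$ intervals of length at most one, and let $W_l$ be the norm of $\Div S$ on the $l$th interval. There, multiplying the periodic extension of $S$ by a fixed spatial cutoff costs another $CU$. By \eqref{e.serre}, the interval contributes at most $C(U+W_l)^{4/3}$. Finally, $\sum W_l^{4/3}\le W^{4/3}$.
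\end{proof}

\section{Global Moment Bounds}\label{s.moments}

Let $M_k=\sup_{t\le T}\|f(t)\|_{L^1_k}$. In this section, $X\lessapprox Y$ means $X\le C(1+T)^NY$, with $C$ and $N$ as in Theorem \ref{t.moments}. In particular they do not depend on the velocity scale $r$. Put $\sigma=1$ on $\T^3$ and $\sigma=5/6$ on $\R^3$, so that
\begin{equation}\label{e.sigma}
|\gamma_\Omega|=2\sigma-\tfrac23\ge1.
\end{equation}
Theorem \ref{t.moments} rests on two lemmas.

\begin{lemma}\label{l.tails}
We have $\|\rho\|_2\lessapprox1$. If $j\ge2$ and $M_j\lessapprox1$, then $\|\rho_r\|_2\lessapprox r^{\sigma-2j/3}$ for $r\ge1$.
\end{lemma}

\begin{lemma}\label{l.povzner}
For $k>2$,
\[
\int|v|^k\,\cT f\dd v\lesssim\int|v|^{k-2}f\dd v+\int_{|w|\le|v|}|v|^{k-1-g}|w|\,f(v)f(w)\dd v\dd w.
\]
\end{lemma}

\subsection{Propagation of Moments}

\begin{proof}[Proof of Theorem \ref{t.moments}]
Let $\epsilon=(g-|\gamma_\Omega|)/2\in(0,\frac12]$. Since $M_2\lessapprox1$, it suffices to show that $M_j\lessapprox1$ with $j\ge2$ implies $M_k\lessapprox1$ for $k=j+\epsilon$. Integrating Lemma \ref{l.povzner} and decomposing dyadically in $v$ gives
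\[
M_k\lessapprox1+M_{k-2}+\|\rho\|_2^2+\sum_{r=1,2,4,\dots}r^{k-1-g}I_r,\qquad I_r=\iint\rho_r\int_{|w|\le2r}|w|f\dd w.
\]
The first three terms are $\lessapprox1$. Using $f\le1$ on $|w|\le\sqrt r$, we have
\[
\int_{|w|\le2r}|w|f\dd w\lesssim r^2+\sum_{r'}r'\rho_{r'},
\]
where $r'$ runs over the numbers $2^l\sqrt r\le2r$ with $l\ge0$. Lemma \ref{l.tails}, with $i=2j/3-\sigma$, now yields
\[
I_r\lessapprox r^{2-j}+r^{-i}\sum_{r'}(r')^{1-i}\lesssim r^{2-j}+\big(r^{(1-3i)/2}+r^{1-2i}\big)\log(2r).
\]
Here $(1-3i)/2\le2-j$ because $\sigma\le1$. By \eqref{e.sigma} and $j\ge2$, both $2-j$ and $1-2i$ are at most $1+|\gamma_\Omega|-j$. Thus $r^{k-1-g}I_r\lessapprox r^{-\epsilon}\log(2r)$, and the series converges.
\end{proof}

\subsection{The Density of Fast Particles}

\begin{proof}[Proof of Lemma \ref{l.tails}]
The first claim is Lemma \ref{l.serre} with $u=f$, $r=1$ and $W=0$. For the second, suppose that $\|\rho_r\|_2\lessapprox r^{-i}$ for all $r>0$ and some $i\ge0$. This is known for $i=0$. We show that $i$ can be replaced by $\min\{i+\frac16,\frac{2j}3-\sigma\}$, and finitely many repetitions then finish the proof.

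Let $r\ge1$. Since $\rho\le Cr^{3/2}+\rho_{\sqrt r}$,
\begin{equation}\label{e.lowhigh}
\iint\rho\,\rho_{r/4}\lessapprox r^{3/2-j}+r^{-3i/2}.
\end{equation}
Consider $\varphi=\varphi_1(\cdot/r)$, where $\varphi_1$ is smooth, vanishes on $B_{1/4}$, and has bounded first and second derivatives. The integrand of $\cD_\varphi$ vanishes unless $\max\{|v|,|w|\}\ge r/4$. With $z=v-w$,
\[
\big|b(z)\cdot(\nabla\varphi(v)-\nabla\varphi(w))\big|\lesssim|z|^{\gamma+1}\min\{|z|r^{-2},r^{-1}\}\le|z|^{-1}\one_{|z|\le1}+r^{-1}.
\]
Hence $|\cD_\varphi|\lesssim\rho_{r/4}+r^{-1}\rho\rho_{r/4}$, and \eqref{e.lowhigh} gives
\begin{equation}\label{e.drift}
\|\cD_\varphi\|_1\lessapprox W_r:=r^{1/2-j}+r^{-1-3i/2}.
\end{equation}

The diffusion term in \eqref{e.weak} is controlled by convexity. Choose $\varphi_1$ as above and also convex, with $D^2\varphi_1\ge\Id$ on $\frac12\le|v|\le4$. Then $0\le\varphi\lesssim(|v|/r)^j$. Integrating \eqref{e.weak} in $(t,x)$, we obtain
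\begin{equation}\label{e.diffusion}
r^{-2}\iint\int_{r/2\le|v|\le4r}f\operatorname{tr}\cA\dd v\le\int_{\Omega\times\R^3}f(T)\varphi+\|\cD_\varphi\|_1\lessapprox W_r.
\end{equation}

Now let $u=\zeta(v/r)f$, where $\zeta$ is a cutoff equal to $1$ on $1\le|v|\le2$ and supported in $\frac12\le|v|\le4$. Apply \eqref{e.weak} to the four components of $\zeta(v/r)(1,v/r)$. By \eqref{e.drift} and \eqref{e.diffusion}, the hypotheses of Lemma \ref{l.serre} hold with $U\lessapprox r^{-j}$ and $W\lessapprox W_r$. Since $r^{1/2}W_r^{2/3}\le r^{5/6-2j/3}+r^{-i-1/6}$, that lemma gives
\[
\|\rho_r-\rho_{2r}\|_2\lessapprox r^{\sigma-2j/3}+r^{-i-1/6}.
\]
Both exponents are negative, so we may sum over $r,2r,4r,\dots$ to get the improved bound. For $r<1$ it follows from $\|\rho\|_2\lessapprox1$.
\end{proof}

\subsection{The Production of Moments}

\begin{proof}[Proof of Lemma \ref{l.povzner}]
Take $\varphi=|v|^k$ in \eqref{e.weak}. The viscosity contributes at most $C\int|v|^{k-2}f$. The rest is the integral of $f(v)\tilde f(w)\psi(z)\kappa(v,w)$, where $z=v-w$ and
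\[
\kappa(v,w)=(|z|^2\Id-z\otimes z):D^2\varphi(v)-2z\cdot\big(\nabla\varphi(v)-\nabla\varphi(w)\big).
\]
We claim that
\begin{equation}\label{e.kappa}
\kappa(v,w)\le C|z|^2\min\{|v|,|w|\}\max\{|v|,|w|\}^{k-3}.
\end{equation}
By homogeneity, assume that the maximum is $1$. If $|w|=1$, then $\kappa(0,w)=-2k$, so $\kappa\le0$ for small $|v|$. If $|v|=1$, then $\kappa(v,0)=2k-2k=0$ and $\kappa$ is Lipschitz in $w$, which gives \eqref{e.kappa} for small $|w|$. In the remaining case the minimum is bounded below, and $|\kappa|\lesssim|z|^2$ suffices.

After applying \eqref{e.kappa}, we may replace $\tilde f$ by $f$ and restrict to $|w|\le|v|$ by symmetry. Then use \eqref{e.kernel}, with $f(w)\le1$ in its singular term and $|z|\le2|v|$ in the other.
\end{proof}

\section{Global Upper Bounds}\label{s.upper}

We derive Theorem \ref{t.decay} from a statement at a single velocity scale.

\begin{lemma}\label{l.DG}
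For every sufficiently large $K$ there are $J$ and $r_0\ge1$, depending only on $\gamma$ and $K$, with the following property. Let $f$ be a classical solution on $[0,T]$, let $r\ge\max\{r_0,T\}$, and assume that
\begin{equation}\label{e.DGhyp}
|v|^9f\le(4r)^9,\qquad f_{\rm in}\le r^{-J}\ \text{ for }|v|\ge r,\qquad\iint\rho_r\le r^{-J}.
\end{equation}
Then $f\le r^{-K}$ for $|v|\ge2r$.
\end{lemma}

\subsection{Propagation of Decay}

\begin{proof}[Proof of Theorem \ref{t.decay}]
Fix an admissible $K\ge m$, let $k=J+2$, and set
\[
r_1=r_0+T+\|f_{\rm in}\|_{L^\infty_k}+\sup_{t\le T}\|f(t)\|_{L^1_k},\qquad R^9=\sup|v|^9f<\infty,\qquad R_1=\max\{2r_1,R/2\}.
\]
Then \eqref{e.DGhyp} holds for every $r\ge R_1/2$. Taking $r=|v|/2$, we get $f\le(|v|/2)^{-K}$ for $|v|\ge R_1$. As $f\le1$ elsewhere, $|v|^9f\le R_1^9$ and $|v|^mf\le R_1^m$ everywhere. The first inequality says $R\le R_1$, which forces $R_1=2r_1$. The second is then the desired bound.
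\end{proof}

The rest of this section proves Lemma \ref{l.DG}. We take $r$ large in terms of $\gamma$ and $K$. The letter $P$ denotes a power $r^N$ whose exponent may change from line to line but depends only on $\gamma$ and $K$. The exponent $J$ is chosen last.

\subsection{The Barrier and the Level Sets}

Let $h=r^{-H}$, where $H=H(\gamma)\ge1$. If $\gamma>-3$, we choose $H$ so that
\begin{equation}\label{e.h}
(r^2h)^{1+\gamma/3}\le r^{-2}.
\end{equation}
If $\gamma=-3$, we take $H=1$. Assume $K\ge5H+11$, and define, for $|v|>r$,
\[
\phi(t,v)=\frac{r^{-K}e^{t/r}}{(|v|^2-r^2)^4},\qquad F=\frac f\phi,\qquad\eps=hr^{-6},\qquad L=4^9r^{K+9}.
\]
For $|v|\ge r+h$ we have $|v|^2-r^2\ge\max\{h|v|,h|v|^2/(2r)\}$. Since $t\le r$, it follows that
\begin{equation}\label{e.phi}
r^{-K}|v|^{-8}\le\phi\le\eps\brak v^{-8}\quad\text{and}\quad|\nabla\phi|+|D^2\phi|\le P\qquad\text{for }|v|\ge r+h.
\end{equation}
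By \eqref{e.DGhyp}, $F\le1$ for $|v|\ge L$. If $J$ is large, also $F\le1$ at $t=0$.

The level sets lie outside a slowly expanding sphere. For $n\ge0$, let
\begin{gather*}
d(t,v)=|v|-r-h(1+t/r),\qquad d_n=h(1-2^{-n}),\qquad s_n=2-2^{-n},\\
E_n(t,x)=\{v:d>d_n,\ F>s_n\},\qquad\mu_n(t,x)=|E_n(t,x)|,\qquad Z_n=\iint\mu_n.
\end{gather*}
The sets $E_n$ decrease with $n$ and lie in $\{r+h<|v|<L\}$, where $\phi\ge1/P$. Consequently
\begin{equation}\label{e.Z0}
\mu_n\le P\qquad\text{and}\qquad Z_0\le Pr^{-J}.
\end{equation}
It suffices to show $Z_n\to0$. Indeed, this gives $f\le2\phi$ where $d>h$, and hence $f\le r^{-K}$ for $|v|\ge2r$.

\subsection{The Nonlocal Contributions}

Let $\alpha=\min\{\frac1{24},1+\frac\gamma3\}$ if $\gamma>-3$, and $\alpha=\frac1{24}$ if $\gamma=-3$. We first compare the size of the diffusion with its ellipticity.

\begin{lemma}\label{l.lambda}
There is a function $\lambda(t,x)\in[0,P]$ such that, for $|v|\le L$,
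\[
\cA\ge P^{-1}\lambda\,\Id\qquad\text{and}\qquad|\cA|+|\dv\cA|\le P\lambda^\alpha.
\]
\end{lemma}

\begin{proof}
Let $\theta=\nu+\int\brak w\tilde f\dd w$ and $\lambda=\theta^8$. By \eqref{e.DGhyp}, $\theta\le Cr^4\le L$. Since $|a(z)|+|b(z)|\lesssim|z|^{-2}+\brak z$, inequality \eqref{e.rearr} gives
\[
|\cA|+|\dv\cA|\lesssim\theta^{1/3}+L\theta\le P\lambda^\alpha.
\]
The lower bound is clear if $\nu\ge\theta/2$. Otherwise, let $\Lambda=L^2/\theta\ge L$. By \eqref{e.DGhyp}, $\int_{|w|>\Lambda}\brak wf\le Cr^9\Lambda^{-5}\le\theta/4$, so $\int_{B_\Lambda}\tilde f\gtrsim\theta/\Lambda$. Lemma \ref{l.elliptic} gives $\cA\gtrsim\theta^2\Lambda^{-6}\Id=L^{-12}\lambda\,\Id$.
\end{proof}

No such bound holds for $\cB$ and $\cC$. We show instead that their unfavorable parts are either negligible or generated by $E_n$ itself. The error made by inserting $s\phi$ in the equation is
\begin{equation}\label{e.residual}
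\begin{split}
R_s&:=\dv\big(s\cA\nabla\phi-\cB\,s\phi(1-s\phi)\big)-s\partial_t\phi\\
&\phantom{:}=s\dv(\cA\nabla\phi)+s\phi\Big[(1-2s\phi)\frac{8\,\cB\cdot v}{|v|^2-r^2}+(1-s\phi)\cC-\frac1r\Big].
\end{split}
\end{equation}

\begin{lemma}\label{l.friction}
If $v\in E_n(t,x)$ and $1\le s\le\min\{2,F(t,x,v)\}$, then $|R_s|\le P$ and
\[
\cB\cdot\hat v\le C\eps+P\mu_n^\alpha,\qquad R_s\le P(\lambda^\alpha+\mu_n^\alpha)+\frac{f-s\phi}r.
\]
\end{lemma}

\begin{proof}
The bound on $|R_s|$ follows from \eqref{e.upper} and \eqref{e.phi}. Write $f=f_1+f_2+f_3$, where the three terms are the restrictions of $f(t,x,\cdot)$ to
\[
\{|w|\le r\},\qquad\{|w|>r,\ d(t,w)\le d_n\},\qquad\{d(t,w)>d_n\}.
\]
The sign comes from the identity
\begin{equation}\label{e.sign}
b(v-w)\cdot v=-\psi(v-w)\big(|v-w|^2+|v|^2-|w|^2\big).
\end{equation}
Since $f_1$ and $f_2$ are supported in $|w|<|v|$, their contributions to $\cB\cdot v$ are nonpositive. Moreover $f_3\le2\eps\brak w^{-8}+\one_{E_n}$, so \eqref{e.rearr} gives
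\begin{equation}\label{e.f3}
|b*f_3|\lesssim\eps+\mu_n^{(4+\gamma)/3}.
\end{equation}
This proves the bound on $\cB\cdot\hat v$.

We now estimate the bracket in \eqref{e.residual}, noting that $\frac34\le1-2s\phi\le1$.

For $|w|\le r$, \eqref{e.sign} gives $8\,b(v-w)\cdot v/(|v|^2-r^2)\le-8\psi$, while $c\le6\psi$ away from the origin. So the total contribution of $f_1$ is nonpositive.

The function $f_2$ is supported in a shell of volume at most $Cr^2h$ that does not contain $v$. If $\gamma>-3$, then $c*f_2\le Cr^{-2}$ by \eqref{e.c}, \eqref{e.rearr} and \eqref{e.h}. If $\gamma=-3$, then $c*f_2(v)\le0$.

For $f_3$, the friction term is at most $8|b*f_3|/h$, which is bounded by \eqref{e.f3}. If $\gamma>-3$, then $c*f_3\le C\eps+C\mu_n^{1+\gamma/3}$. If $\gamma=-3$, then $c*f_3(v)\le f(v)\le2\eps+(f-s\phi)$.

Altogether, the bracket is at most
\[
C(r^{-2}+\eps/h)-r^{-1}+P\mu_n^\alpha+(f-s\phi)\le P\mu_n^\alpha+(f-s\phi).
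\]
Finally, $s\phi\le1/r$, and $|\dv(\cA\nabla\phi)|\le P\lambda^\alpha$ by Lemma \ref{l.lambda}.
\end{proof}

\subsection{The De Giorgi Iteration}

\begin{proof}[Proof of Lemma \ref{l.DG}]
\textbf{Step 1: An entropy identity.} Fix $n$. Let $\beta$ be smooth and convex, with $\beta=0$ on $[0,s_n]$, such that $\beta''$ is supported in $(s_n,s_n+2^{-n-2})$, $\int\beta''=1$ and $\beta''\lesssim2^n$. Define
\[
\eta=\phi\beta(F)=\int_0^F(f-s\phi)\beta''(s)\dd s,\qquad\Psi=\int_0^F(f-s\phi)(1-f-s\phi)\beta''(s)\dd s.
\]
Because $f\le1$, on $E_n$ we have
\begin{equation}\label{e.Psi}
0\le\eta\le1\qquad\text{and}\qquad-2\eps\eta\le\Psi\le\eta.
\end{equation}
The lower bound on $\Psi$ is the reason for using an entropy of linear growth. By the definition of $R_s$,
\[
\cT(f-s\phi)=\dv\big(\cA\nabla(f-s\phi)-\cB(f-s\phi)(1-f-s\phi)\big)+R_s.
\]
Multiply by $\beta''(s)$ and integrate over $0<s<F$. At $s=F$ we have $f-s\phi=0$ and $\nabla f-s\nabla\phi=\phi\nabla F$. Therefore
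\begin{equation}\label{e.entropy}
\cT\eta+\Gamma=\dv(\cA\nabla\eta-\cB\Psi)+\int_0^FR_s\beta''(s)\dd s,\qquad\Gamma=\phi\beta''(F)\,\cA\nabla F\cdot\nabla F\ge0.
\end{equation}

\medskip\noindent\textbf{Step 2: The energy estimate.} Let $\zeta$ be a smooth nondecreasing function of $d(t,v)$ with $\zeta=0$ for $d\le d_n$ and $\zeta=1$ for $d\ge d_{n+1}$, whose derivatives of order $l\le2$ are bounded by $P2^{ln}$. Multiply \eqref{e.entropy} by $\zeta^2$ and integrate in $(x,v)$. All integrands vanish unless $v\in E_n$, and they have compact support by Definition \ref{d.classical}.

By Lemma \ref{l.lambda}, the diffusion term satisfies $\int\eta\dv(\cA\nabla\zeta^2)\dd v\le P4^n\lambda^\alpha\mu_n$. The friction and the motion of the cutoff combine into
\[
\eta\,\partial_t\zeta^2+\Psi\cB\cdot\nabla\zeta^2=|\nabla\zeta^2|\Big(\Psi\,\cB\cdot\hat v-\frac hr\eta\Big).
\]
By \eqref{e.upper} and \eqref{e.DGhyp}, $|\cB|\lesssim r^3$. Hence \eqref{e.Psi} and Lemma \ref{l.friction} give
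\[
\Psi\,\cB\cdot\hat v\le\eta\big((\cB\cdot\hat v)_++2\eps|\cB|\big)\le\eta\big(C\eps r^3+P\mu_n^\alpha\big)\le\frac hr\eta+P\mu_n^\alpha.
\]
The same lemma bounds the source in \eqref{e.entropy} by $P(\lambda^\alpha+\mu_n^\alpha)+\eta/r$. Since $\eta\zeta^2=0$ at $t=0$ and $T\le r$, Gr\"onwall's inequality yields
\begin{equation}\label{e.energy}
\sup_t\int_{\Omega\times\R^3}\eta\zeta^2+\iint\!\int\Gamma\zeta^2\dd v\le P4^nY_n,\qquad Y_n:=\iint(\lambda^\alpha+\mu_n^\alpha)\mu_n\le PZ_n.
\end{equation}
On $E_{n+1}$ we have $\eta\zeta^2\ge2^{-n}/P$. In particular,
\begin{equation}\label{e.ZY}
Z_{n+1}\le P8^nY_n.
\end{equation}

\medskip\noindent\textbf{Step 3: Two gains of integrability.} The function $\zeta\beta'(F)$ has compact support in $v$ and equals $1$ on $E_{n+1}$. For fixed $(t,x)$, the Sobolev inequality in $\R^3$ and Lemma \ref{l.lambda} give
\[
\lambda\mu_{n+1}^{1/3}\lesssim\lambda\int|\nabla(\zeta\beta'(F))|^2\dd v\le P2^n\int\Gamma\zeta^2\dd v+P4^n\mu_n.
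\]
By \eqref{e.energy},
\begin{equation}\label{e.gain1}
\iint\lambda\mu_{n+1}^{1/3}\le P8^nZ_n.
\end{equation}

Next let $u=\eta\zeta^2$. To compute $\int(1,v)\cT u\dd v$, multiply \eqref{e.entropy} by $(1,v)\zeta^2$ and move the derivatives in the divergence term onto this factor. The term containing $\Gamma$ is bounded in absolute value by $P\int\Gamma\zeta^2\dd v$, and every other term by $P4^n\mu_n$. Thus Lemma \ref{l.serre}, at velocity scale $1$, applies with $U,W\le P4^nZ_n$. Since $\int u\dd v\ge2^{-n}\mu_{n+1}/P$,
\begin{equation}\label{e.gain2}
\iint\mu_{n+1}^2\le PC^nZ_n^{4/3}.
\end{equation}

\medskip\noindent\textbf{Step 4: Closing the iteration.} With $\mu=\mu_{n+1}$, write
\[
\lambda^\alpha\mu=(\lambda\mu^{1/3})^\alpha(\mu^2)^{2\alpha/3}\mu^{1-5\alpha/3},\qquad\mu^{1+\alpha}=(\mu^2)^\alpha\mu^{1-\alpha}.
\]
By \eqref{e.Z0}, we may assume $Z_{n+1}\le Z_n\le1$. H\"older's inequality, \eqref{e.gain1} and \eqref{e.gain2} give $Y_{n+1}\le PC^nZ_n^{1+2\alpha/9}$. With \eqref{e.ZY},
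\[
Z_{n+2}\le PC^nZ_n^{1+2\alpha/9}.
\]
By induction, $Z_n\le Z_0C^{-9n/(2\alpha)}$ for all even $n$, provided that $PZ_0^{2\alpha/9}\le C^{-9/\alpha}$. By \eqref{e.Z0}, this holds for large $J$. Hence $Z_n\to0$.
\end{proof}

\section{Mass Spreading and Desaturation}\label{s.spreading}

This section adapts \cite[Section 4]{GH}, which builds on \cite{HST}. We give the argument because $\cA$ is unbounded in $v$ when $\gamma>-2$.

\begin{proposition}\label{p.spreading}
Consider a family of classical solutions of \eqref{e.approx} on $[0,T]$, with $\nu>0$, that is bounded in $L^\infty(0,T;L^\infty_9)$. Assume that \eqref{e.nonvacuum} holds with a common ball and a common $\delta$. Then $\tilde f$ has a positive lower bound, uniform over the family, on each compact subset of $(0,T]\times\Omega\times\R^3$.
\end{proposition}

We extend periodic solutions to $x\in\R^3$. Write $\cL=\cT-\cA:D^2-\cB'\cdot\nabla$, where $\cB'=\dv\cA-(1-2f)\cB$. By \eqref{e.upper}, uniformly over the family,
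\begin{equation}\label{e.unif}
|\cA|\lesssim\brak v^{2-g},\qquad|\cB'|+|\cC|\lesssim1.
\end{equation}

\subsection{The transport and diffusion lemma}

\begin{lemma}\label{l.tube}
Let $(X,V)$ be a path on $[s,s+\tau]$ with $\dot X=V$ and $\dot V$ constant. Let $O_\ell(t)\subset\R^6$ be the closed ball of radius $\ell\le1$ about $(X(t),V(t))$. Suppose that $|\cA|,|\cB'|,|\cC|\le\Lambda$ on these balls, with $\Lambda\ge1$ and $20\Lambda\tau\le\ell^2$. Suppose also that either $\dot V=0$, or $\cA\ge\lambda\Id$ on these balls for some $\lambda>0$.

If $\tilde f(s)\ge\delta$ on $O_\ell(s)$, then $\tilde f(t)\ge\delta'$ on $O_{\ell/2}(t)$ for $t\in[s,s+\tau]$. Here $\delta'>0$ depends only on $\delta$ and, in the second case, on an upper bound for $|\dot V|^2/\lambda$.
\end{lemma}

\begin{proof}
By \eqref{e.L}, both $u=f$ and $u=1-f$ satisfy $(\cL+\Lambda)u\ge0$ on the balls. Let
\[
q=\ell^{-2}\big(|x-X|^2+|v-V|^2+10\Lambda(t-s)\big),\qquad\underline u=\delta e^{-\Lambda(t-s)}(e^{-\kappa q}-e^{-\kappa}).
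\]
Direct computation gives $\cL q\ge1-\dot V\cdot\nabla q$ on the balls. Hence
\[
(\cL+\Lambda)\underline u\le-\delta\kappa e^{-\Lambda(t-s)-\kappa q}\big(1-\dot V\cdot\nabla q+\kappa\cA\nabla q\cdot\nabla q\big)\le0,
\]
with $\kappa=1$ in the first case and $\kappa\ge1+|\dot V|^2/\lambda$ in the second. The function $(\underline u-u)_+$ is supported in the balls and vanishes at time $s$. Testing with it, and using $\cA\ge\nu\Id$ and Gr\"onwall's inequality, we find $u\ge\underline u$. Finally, $q\le3/4$ on $O_{\ell/2}(t)$.
\end{proof}

\subsection{Spreading through phase space}

\begin{proof}[Proof of Proposition \ref{p.spreading}]
Suppose that $\tilde f(s)$ is bounded below on the ball of radius $\ell\le1$ about $(x_0,v_0)$. Lemma \ref{l.tube} carries a lower bound, with radius $\ell/2$, along $X_0(t)=x_0+(t-s)v_0$ for a time $\tau$ depending only on $\ell$, $v_0$ and \eqref{e.unif}. By Lemma \ref{l.elliptic}, $\cA$ is then uniformly elliptic for $|x-X_0(t)|\le\ell/4$ and $v$ in any bounded set.

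Fix a target $(t_1,x_1,v_1)$ with $s<t_1\le s+\tau$, and a small $\epsilon>0$. Leave the path $(X_0,v_0)$ at time $t_1-\epsilon-2\epsilon^2$. Accelerate to a velocity $V$ in time $\epsilon^2$, move freely for time $\epsilon$, and accelerate to $v_1$ in time $\epsilon^2$. Arrival at $x_1$ determines $V=O(1/\epsilon)$, so each acceleration changes the position by $O(\epsilon)$. Along this path $\Lambda\lesssim\epsilon^{g-2}$. Since $g>1$, the time restriction in Lemma \ref{l.tube} holds for durations up to $2\epsilon$ and radii at least $\ell/128$, once $\epsilon$ is small.

Apply Lemma \ref{l.tube} to the first acceleration with radius $\ell/8$. Its balls stay in the elliptic region found above. Next apply it to the free motion with radius $\ell/16$, prolonging this motion until time $t_1$. By Lemma \ref{l.elliptic}, this gives ellipticity for $t\in[t_1-\epsilon^2,t_1]$, $|x-x_1|\le\ell/100$ and $v$ in any bounded set. We can therefore apply the lemma to the last acceleration with radius $\ell/128$, and we obtain a lower bound at the target.

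All constants are uniform for targets in a compact subset of $(s,s+\tau]\times\R^6$. We start from $s=0$ and then repeat the argument with $\ell=1$ and $v_0=0$. The later steps have a fixed length, so finitely many reach time $T$.
\end{proof}

\section{Global Existence}\label{s.existence}

A \emph{weak solution} is a distributional solution $f$ of \eqref{e.approx} for $t>0$ such that $0\le f\le1$, $\nabla f\in L^2_{\rm loc}$, and $f\in L^\infty(0,T;L^\infty_m)$ for all $m$ and $T$. We use Proposition \ref{p.regularity} below, whose proof is independent of this section.

\begin{proof}[Proof of Theorem \ref{t.main}]
\textbf{Step 1: Approximate solutions.} We use the semilinear scheme of \cite{GGZ,GH}. Fix $\nu\in(0,1)$ and take the datum $f_{\rm in}\one_{|x|+|v|\le1/\nu}$. Let $\omega=\exp(-\brak v-\brak{x-tv})$. On the torus, omit $|x|$ and $\brak{x-tv}$. Then $\cT\omega=0$, and $|\nabla\omega|+|D^2\omega|\le C\omega$ on bounded time intervals.

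The kernels $a$ and $b$ are integrable and $c$ is a finite measure. So for any $0\le u\le1$, the coefficients $\cA_u=\nu\Id+a*\tilde u$ and $\cB_u=b*u$, and their divergences, are bounded in terms of $\nu$ and $\gamma$ alone. The map $s\mapsto(s(1-s))_+$ is Lipschitz. By Lemma \ref{l.linear} and the contraction principle,
\[
\cT f=\dv\big(\cA_u\nabla f-\cB_u(\tilde f)_+\big)
\]
has a unique solution with this datum in $C([0,1];L^2)$ with $\nabla f\in L^2$. Testing with $f_-$ and $(f-1)_+$ gives $0\le f\le1$. Thus $f$ solves the linear equation
\[
\cT f=\dv(\cA_u\nabla f)-(1-2f)\cB_u\cdot\nabla f-(1-f)(\dv\cB_u)f
\]
with bounded coefficients. By comparison, $f\le Me^{Mt}\omega$, with $M$ independent of $u$.

The map $u\mapsto f$ therefore preserves the closed convex set $\{0\le u\le\min\{1,Me^{Mt}\omega\}\}$ of $L^2_{t,x,v}$. Its image is precompact, by Lemma \ref{l.linear} and the decay of $\omega$. It is continuous: if $u_n\to u$, any limit point of the images solves the problem for $u$, whose solution is unique. Schauder's theorem gives a fixed point. Repeating the argument on successive unit intervals, we obtain a global weak solution $f_\nu$. By Proposition \ref{p.regularity}, it is classical.

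\medskip\noindent\textbf{Step 2: The limit $\nu\to0$.} Theorems \ref{t.moments} and \ref{t.decay} give \eqref{e.growth} for $f_\nu$, uniformly in $\nu$. For small $\nu$, Proposition \ref{p.spreading} bounds $\tilde f_\nu$ below on compact subsets of $\{t>0\}$. By \eqref{e.upper} and Lemma \ref{l.elliptic}, the equations \eqref{e.L} have uniformly bounded and uniformly elliptic coefficients on such sets. The local energy estimate bounds $\nabla f_\nu$ in $L^2_{\rm loc}$, and Lemma \ref{l.interior}(i) gives local equicontinuity.

Along a subsequence, $f_\nu\to f$ locally uniformly and $\nabla f_\nu\rightharpoonup\nabla f$ in $L^2_{\rm loc}$. The uniform decay in $v$ makes the coefficients converge locally uniformly. So $f$ is a weak solution of \eqref{LFD} that satisfies \eqref{e.growth}, and $\tilde f$ is locally bounded below. Proposition \ref{p.regularity} gives the smoothness and the decay of derivatives.

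\medskip\noindent\textbf{Step 3: The initial datum.} The approximate solutions satisfy
\[
\cT f_\nu^2\le\dv(\cA\nabla f_\nu^2)-\cB\cdot\nabla\big(f_\nu^2-\tfrac43f_\nu^3\big)+2\cC f_\nu\tilde f_\nu.
\]
Test this inequality and \eqref{e.approx} with $0\le\varphi\in C_c^\infty(\Omega\times\R^3)$, move all derivatives off $f_\nu$, and use \eqref{e.upper}. In the limit we obtain, for $t\le1$,
\[
\Big|\int(f(t)-f_{\rm in})\varphi\Big|\le C_\varphi t,\qquad\int(f(t)^2-f_{\rm in}^2)\varphi\le C_\varphi t.
\]
Together these imply $f(t)\to f_{\rm in}$ in $L^2_{\rm loc}$. Fatou's lemma gives $\|f(t)\|_{L^1}\le\|f_{\rm in}\|_{L^1}$, so the convergence holds in $L^1$.
\end{proof}

\section{Higher Regularity}\label{s.regularity}

\begin{proposition}\label{p.regularity}
Let $f$ be a weak solution of \eqref{e.approx}. If $\nu=0$, assume that $\tilde f$ is locally bounded below for $t>0$. Then $f$ is smooth for $t>0$, and its derivatives decay faster than any power of $|v|$, locally uniformly in $(t,x)$.
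\end{proposition}

The method is that of \cite{HS}, with the change of variables of \cite{CSS} and the use of increments from \cite{IS}. Let $\cH^\alpha$ be the class of functions whose norm in $C^\alpha(\mathcal K\times B_1(v_0))$ decays faster than any power of $|v_0|$, for each compact $\mathcal K\subset(0,\infty)\times\Omega$. For $\cH^0$ we use the $L^\infty$ norm. We write $\cH$ when the exponent is positive and may depend on $\mathcal K$. All constants below are local in $(t,x)$.

\begin{proof}
\textbf{Step 1: A change of variables.} The matrix $\cA$ is comparable to $A_0(v)$, where $A_0=\Id$ if $\nu>0$, and
\[
A_0(v)e\cdot e=\brak v^\gamma\big(|e|^2+|v\times e|^2\big)\qquad\text{if }\nu=0.
\]
Indeed, for $\nu=0$ we have $8\pi\cA e\cdot e=\int|v-w|^\gamma|(v-w)\times e|^2\tilde f\dd w$. The lower bound comes from $w\in B_1$. The upper bound follows by splitting at $|v-w|=\brak v/2$ and using the decay of $f$. Given $(t_0,x_0,v_0)$, let $S=A_0(v_0)^{1/2}$ and compose with
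\[
(t,x,v)\mapsto\big(t_0+\ell^2t,\ x_0+\ell^2tv_0+\ell^3Sx,\ v_0+\ell Sv\big),\qquad\ell=\ell_0\brak{v_0}^{-N}.
\]
For $\ell_0$ small and $N$ large, $\ell^2\cL$ becomes an operator as in Lemma \ref{l.interior}, with constants independent of $v_0$. Returning to the original variables costs only a power of $\brak{v_0}$.

\medskip\noindent\textbf{Step 2: H\"older and Schauder estimates.} Lemma \ref{l.interior}(i), applied to \eqref{e.L}, gives $f\in\cH$. Convolution with $a$, $b$ or $c$ commutes with increments and derivatives, and it turns rapidly decaying H\"older norms into polynomially bounded ones. After we decrease $\ell_0$ and increase $N$, the transformed coefficients therefore have uniformly bounded H\"older norms. Lemma \ref{l.interior}(ii) yields, for $u$ with $\nabla u\in L^2_{\rm loc}$,
\begin{equation}\label{e.schauder}
u\in\cH^0\ \text{ and }\ \cL u\in\cH\qquad\Longrightarrow\qquad u\in\cH^{2/3}\ \text{ and }\ \nabla u,\,D^2u\in\cH,
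\end{equation}
with uniform bounds for bounded families. In particular, this applies to $f$.

\medskip\noindent\textbf{Step 3: The nonlinear bootstrap.} Let $\partial$ denote a derivative in $(t,x)$, and $\delta_y$ the increment by a small vector $y$ in $(t,x)$. Both commute with $\cT$. Suppose that the conclusion of \eqref{e.schauder} holds for all $\partial^jf$ with $j\le k$, and let $u=\partial^kf$.

Differentiating \eqref{e.L} gives $\cL u=G$. Here $G$ is built, by products and convolutions, from $\partial^jf$ with $j\le k$ and from $\nabla\partial^jf$ and $D^2\partial^jf$ with $j<k$. Each term has a rapidly decaying factor. Hence $G\in\cH$, and both $G$ and the coefficients of $\cL$ are $C^{2/3}$ in $(t,x)$, with rapidly decaying and polynomially bounded norms respectively.

Interpolating between these bounds and the joint H\"older bounds shows that $\cL(|y|^{-1/2}\delta_yu)$ is bounded in $\cH$. By \eqref{e.schauder}, $|y|^{-7/6}\delta_y\delta_yu$ is bounded in $\cH^0$. The characterization of H\"older spaces by second differences shows that $u$ is $C^{1,1/6}$ in $(t,x)$, with rapid decay. Interpolation with $u\in\cH$ gives $\partial u\in\cH$.

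It follows that $\partial G\in\cH$ and that $\cL(|y|^{-1}\delta_yu)$ is bounded in $\cH$. Applying \eqref{e.schauder} and letting $y\to0$ completes the induction on $k$.

For the velocity derivatives, suppose that $\nabla^j\partial^kf\in\cH$ for all $k$ and all $j\le l+2$. We have just proved this for $l=0$. The commutator of $\nabla$ with $\cT$ is $\nabla_x$, which is already controlled. So $\cL$, applied to the difference quotients in $v$ of $\nabla^l\partial^kf$, gives a bounded family in $\cH$. By \eqref{e.schauder}, $\nabla^{l+3}\partial^kf\in\cH$. Induction on $l$ finishes the proof.
\end{proof}

\appendix

\section{Linear Kolmogorov-Type Equations}\label{s.linear}

Here $\cA$ is a measurable symmetric matrix field with $\lambda\Id\le\cA\le\Lambda\Id$ for constants $0<\lambda\le\Lambda$. The first lemma is the standard energy theory; see \cite{AIN} and \cite[Appendix A]{GH}, and \cite{Bouchut} for the compactness.

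\begin{lemma}\label{l.linear}
For $u_0\in L^2(\Omega\times\R^3)$ and $G\in L^2((0,T)\times\Omega\times\R^3)$, the problem $\cT u=\dv(\cA\nabla u+G)$, $u(0)=u_0$, has a unique solution with $u\in C([0,T];L^2)$ and $\nabla u\in L^2$. It satisfies
\[
\|u(t)\|_{L^2}^2+\lambda\int_0^t\|\nabla u\|_{L^2}^2\le\|u_0\|_{L^2}^2+\lambda^{-1}\int_0^t\|G\|_{L^2}^2.
\]
Truncations of $u$ are admissible test functions, so the comparison principle holds for equations with bounded lower-order coefficients. For fixed $\lambda$ and $\Lambda$, the solutions with $u_0$ and $G$ bounded in $L^2$ form a precompact subset of $L^2_{\rm loc}$.
\end{lemma}

Let $Q_\ell=(-\ell^2,0]\times B_{\ell^3}\times B_\ell$. The H\"older norms below are Euclidean.

\begin{lemma}\label{l.interior}
Let $u$ be bounded, with $\nabla u\in L^2(Q_1)$, and solve $\cT u=\dv(\cA\nabla u)+B\cdot\nabla u+G$ in $Q_1$, where $|B|\le\Lambda$.

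\emph{(i)} There are $\alpha\in(0,1)$ and $C$, depending only on $\lambda$ and $\Lambda$, such that
\[
\|u\|_{C^\alpha(Q_{1/2})}\le C\big(\|u\|_{L^\infty(Q_1)}+\|G\|_{L^\infty(Q_1)}\big).
\]

\emph{(ii)} If $\cA$, $\dv\cA$ and $B$ have $C^\alpha(Q_1)$ norms at most $\Lambda$ for some $\alpha\in(0,1)$, then
\[
\|u\|_{C^{2/3}(Q_{1/2})}+\|(\nabla u,D^2u)\|_{C^{\alpha/3}(Q_{1/2})}\le C(\alpha,\lambda,\Lambda)\big(\|u\|_{L^\infty(Q_1)}+\|G\|_{C^\alpha(Q_1)}\big).
\]
\end{lemma}

Part (i) is the H\"older estimate of \cite{GIMV}. Part (ii) follows from the kinetic Schauder estimate of \cite[Theorem 2.12]{HS} and \cite[Theorem 1.1]{IM}, in which $x$ has kinetic degree three. That estimate is stated for classical solutions in nondivergence form. It passes to weak solutions in the usual way: cut off $u$, mollify the coefficients and the source of the resulting equation, and identify the limit of the smooth solutions by uniqueness.

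\end{document}
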